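# FERMIONS ON FRACTIONAL VORTICES: EXACT INDEX THEOREM AND THE HALF-CROSSING LEVEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-energy fermion spectrum is found for a vortex with integer or half-integer winding number $N$, around which the gap vanishes along rays. Each nodal ray carries one Andreev branch $E\simeq c_j/b$, where $b$ is the impact parameter and $c_j$ is given explicitly. For any core, the net number of branches crossing zero is $N-\frac12\sum_j{\rm sgn}\,c_j$ if all $c_j\ne0$. This proves Volovik's "half-crossing" on the 1/2 vortex and shows that other 1/2 vortices have true crossings of either sign. The half-crossing level is then derived from the full Bogoliubov equation at arbitrary coupling. On the unscreened 1/2 vortex its density of states is $q^2/16mE^2$, where $q$ is the transverse Fermi momentum.

## 1. Introduction

Half-quantum vortices have been seen in cuprate tricrystals [2] and in the polar phase of $^3$He [3]. They are also expected in heavy-fermion [4] and nematic [5] superconductors. In these last two systems the phase changes by $\pi$ around the vortex, and a rotation of the gap anisotropy compensates the change of sign.

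For an ordinary vortex, the number of branches of core states [6] that cross zero equals $N$ per spin [7,8]. Volovik [1] asked what replaces this rule at $N=1/2$. For one texture and one direction of motion he estimated a branch $E\sim E_F/Q$, where $Q$ is the angular momentum. It tends to zero without crossing it, and he attributed this "half-crossing" to the fractional topological invariant.

Later studies treat neighbouring problems. Numerical work on a two-band 1/2 vortex found no low-lying core states [9]. A Dirac zero mode on an axion string delocalizes when the mass acquires a nodal ray [10]. Levels on integer vortices accumulate near a nodal plane in momentum space [11]. I know of no general crossing rule for vortices with nodal rays, and no treatment of the half-crossing beyond the quasiclassical approximation.

Here we obtain both. Section 2 proves the half-crossing for the vortex of Ref. [1], with any core profile and with screening. Section 3 gives the general index theorem, Eq. (13), which holds for any pairing symmetry. Section 4 gives the law for the full Bogoliubov operator, Eq. (19), without assuming that the gap is small compared with $E_F$. Throughout, the system is clean, the order parameter is prescribed, $k_z$ and the spin projection are fixed, and $\hbar=1$.

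## 2. Level counting and "half-crossing"

Let the quasiparticle have transverse momentum of magnitude $q$ and direction $\theta$, and velocity $v=q/m$. Let $s$ be the coordinate along its trajectory and $b=Q/q$ the impact parameter. In polar coordinates $(r,\phi)$,

$$b=r\cos\vartheta,\qquad s=r\sin\vartheta,\qquad \vartheta=\phi-\theta+\pi/2 .$$

The Andreev Hamiltonian is

$$\mathcal H_b=-iv\tau_3\partial_s-vA_s+\tau_1{\rm Re}\,\Delta-\tau_2{\rm Im}\,\Delta, \tag{1}$$

where $\mathbf A$ is the vector potential multiplied by the charge. We assume that $\Delta$ and $A_s$ are continuous, and that $A_s\to0$ and $\Delta\to D(\vartheta)$ uniformly as $r\to\infty$. We also assume $\Delta_\pm=D(\pm\pi/2)\ne0$. The spectrum is then discrete for $|E|<\Delta_*=\min|\Delta_\pm|$.

We count levels by the standard oscillation theory of Dirac systems [12], which is the phase form of the Riccati method [13]. The current $|\psi_1|^2-|\psi_2|^2$ does not depend on $s$. A solution decaying at either end therefore has $\psi_1/\psi_2=e^{i\eta}$ with real $\eta$, and

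$$v\,\partial_s\eta=2(E+vA_s)-2\,{\rm Re}(\Delta e^{-i\eta}). \tag{2}$$

The solutions decaying on the left and on the right are selected by

$$\eta_L(-\infty)=\arg\Delta_--\arccos\frac{E}{|\Delta_-|},\qquad \eta_R(+\infty)=\arg\Delta_++\arccos\frac{E}{|\Delta_+|}. \tag{3}$$

The mismatch $\Theta(E,b)=\eta_L(0)-\eta_R(0)$ is continuous and strictly increasing in $E$. The levels are the solutions of $\Theta\in2\pi\mathbb Z$, so the integer $n(E,b)=\lceil\Theta/2\pi\rceil$ rises by one at each level.

If $E$ is not a level, $\eta_L$ is confined between $\eta_R+2\pi(n-1)$ and $\eta_R+2\pi n$. It tends to the stable fixed point between them:

$$\eta_L(+\infty)=\arg\Delta_+-\arccos\frac{E}{|\Delta_+|}+2\pi n(E,b). \tag{4}$$

As $b$ runs from $-L$ to $L$, the number of downward minus upward crossings of the energy $E$ is

$$I(E,L)=n(E,L)-n(E,-L). \tag{5}$$

Consider first the vortex of Ref. [1], with its $k_z$-dependent factor absorbed in $\Delta_0$ and with screening allowed:

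$$\Delta=\Delta_0(r)\,e^{i\phi/2}\cos(\theta-\phi/2),\qquad \mathbf A=\tfrac14[1-\rho(r)]\nabla\phi . \tag{6}$$

Here $\Delta_0(r)>0$ for $r>0$, and $0<\rho\le1$. The condition $\Delta_\pm\neq0$ means $\sin\theta\ne0$.

*The Hamiltonian of the vortex (6) has no zero level at any $b$. If $b\sin\theta>0$ and $v/4|b|<\Delta_*$, it has a level with $0<Eb<v/4$.*

For $b\ne0$, write $\Delta=fe^{i\chi}$ with $f$ real and $\chi=\phi/2$ modulo $\pi$, choosing $f(-\infty)>0$. The function $f$ changes sign once, at some $s_0$, if $b\sin\theta>0$. Otherwise it stays positive, and we take $s_0=0$. For $\zeta=\eta-\chi+\pi/2$, Eq. (2) becomes

$$v\,\partial_s\zeta=2(E-V)-2f\sin\zeta,\qquad V=\frac{v\rho\,b}{4r^2}. \tag{7}$$

At $E=0$ we have $\zeta_L(-\infty)=0$. Modulo $2\pi$, $\zeta_R(+\infty)$ is $0$ if $f$ changes sign and $\pi$ if it does not. When either solution is integrated from its own end to $s_0$, the last term of Eq. (7) pulls it toward its starting value. The two deviations therefore sum to at most $(2/v)\int|V|\,ds\le\pi/2$. Without a sign change this excludes a zero level.

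With a sign change, take $b>0$; the other case follows by reversing $E$, $V$ and $\zeta$. Since $V>0$, we have $\zeta_L(s_0)<0<\zeta_R(s_0)$. The mismatch lies in $[-\pi/2,0)$, so again there is no zero level.

At $E=v/4b\ge V$, Eq. (3) gives $\zeta_L(-\infty)>0>\zeta_R(+\infty)$. The value $\zeta=0$ can now be crossed only upward, so the mismatch at $s_0$ is positive. It therefore vanishes at an intermediate energy.

Finally, at $b=0$ we have $A_s=0$, and $\arg\Delta$ is constant on each half-line with a jump of $\pm\pi/2$. Then $\Theta(0,0)=\pi/2$ modulo $\pi$, which completes the proof.

## 3. Index theorem with nodal rays

Now let the core be arbitrary, and suppose that, uniformly in angle,

$$\Delta=D(\vartheta)+\frac{D_1(\vartheta)}r+o(1/r),\qquad A_s=\frac{a(\vartheta)}r+o(1/r). \tag{8}$$

Here $D_1$ and $a$ are continuous. The function $D$ is smooth and has $M$ zeros $\vartheta_j$, all simple and with $\cos\vartheta_j\ne0$. These are the nodal rays.

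Write $D=fe^{i\chi}$ with $f$ and $\chi$ real and smooth. The winding number is $N=[\chi(2\pi)-\chi(0)]/2\pi$. Since $D$ is periodic, $2N$ is an integer with the parity of $M$. To each ray we assign

$$c_j=\left[\frac v2\,\chi'\cos^2\vartheta-va\cos\vartheta+|\cos\vartheta|\,\frac{{\rm Im}(D_1D'^*)}{|D'|}\right]_{\vartheta=\vartheta_j}. \tag{9}$$

The first two terms are the Doppler shift [14] at the node. The third describes the opening of the node by $D_1$.

*Fix $K>\max|c_j|$. For large $|b|$ there is exactly one level in $|E|\le K/|b|$ for each ray with $b\cos\vartheta_j>0$, and there are no others. These levels are*

$$E_j(b)=\frac{c_j+o(1)}b . \tag{10}$$

*If $\kappa\,{\rm sgn}\cos\vartheta_j\ne c_j$ for every $j$, then for all large $L$*

$$I(\kappa/L,L)=N-\frac12\sum_{j=1}^M{\rm sgn}\,(c_j-\kappa\,{\rm sgn}\cos\vartheta_j). \tag{11}$$

To prove this, set $v=1$, $L=|b|$, $t=s/L$, $E=\kappa/L$ and $\tilde\eta=\eta-\chi$. Since $L/r=|\cos\vartheta|$ and $d\vartheta/dt={\rm sgn}\,b\,\cos^2\vartheta$, Eq. (2) reads

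$$\dot{\tilde\eta}=-2Lf\cos\tilde\eta+W,$$

$$W=2\kappa+2a|\cos\vartheta|-{\rm sgn}\,b\;\chi'\cos^2\vartheta-2|\cos\vartheta|\,{\rm Re}(D_1e^{-i\chi-i\tilde\eta})+o(1).$$

The remainder is uniform in $t$ and $\tilde\eta$, and $|W|\le C$.

*Between the nodes.* Where $|f|$ is bounded below, the first term dominates. Any fixed small neighbourhood of a stable point $\tilde\eta=-(\pi/2)\,{\rm sgn}f$ (mod $2\pi$) is forward invariant for large $L$. A solution starting at a fixed distance from the unstable points enters such a neighbourhood in a time $O(1/L)$. By Eq. (3), $\tilde\eta_L$ starts within $o(1)$ of a stable point, so it can change appreciably only at the nodes.

*At a node.* Just before the node $t_j$, the stable point is $(\pi/2)\,{\rm sgn}(f'b)$. At this point and at $t=t_j$, we use $D'=f'e^{i\chi}$ to find

$$W=2(\kappa-c_j\,{\rm sgn}\,b)+o(1).$$

Suppose the limit is positive. Measure $\zeta$ from that stable point. Then

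$$\dot\zeta=-2LF\sin\zeta+W,$$

where $F=\pm f$ is positive before $t_j$ and negative after it. Choose $\delta<1$, independent of $L$, so small that $C\delta<1/2$, that the window $|t-t_j|\le\delta$ contains no other node, and that $W\ge W_0>0$ in this window for $|\zeta|\le\delta$. The solution enters the window with $\zeta=o(1)$.

Before $t_j$, we have $\dot\zeta\ge W_0$ for $-\delta\le\zeta\le0$, and $\dot\zeta\le C$ for $0\le\zeta\le\pi$. Hence $0<\zeta(t_j)<1$.

After $t_j$, we have $\dot\zeta\ge W_0$ for $0\le\zeta\le\delta$, and $\dot\zeta\le C$ for $\pi\le\zeta\le2\pi$. Hence

$$\min(\delta,W_0\delta/2)\le\zeta(t_j+\delta/2)\le\pi+1 .$$

This interval does not depend on $L$ and lies strictly inside the basin of the new stable point $\zeta=\pi$. The angle therefore advances by $\pi$. If the limit of $W$ is negative, the reflection $\zeta\to-\zeta$ shows that it retreats by $\pi$.

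*Summing the steps.* The solution $\eta_L$ ends at a stable point, so $E$ is not a level. Equations (3) and (4) give

$$2\pi n(\kappa/L,b)=\delta\chi_b+\pi\sum_{b\cos\vartheta_j>0}{\rm sgn}(\kappa-c_j\,{\rm sgn}\,b)-\arg\Delta_++\arg\Delta_-, \tag{12}$$

where $\delta\chi_b$ is the change of $\chi$ along the trajectory. The $o(1)$ error drops out because $n$ is an integer and the right side does not depend on $L$.

Applying Eq. (12) just below and just above each value $c_j\,{\rm sgn}\,b$ proves Eq. (10), including multiplicities. Next, $\vartheta$ runs from $-\pi/2$ to $\pi/2$ for $b>0$, and from $3\pi/2$ to $\pi/2$ for $b<0$. Thus $\delta\chi_L-\delta\chi_{-L}=2\pi N$, and subtraction gives Eq. (11). This completes the proof.

At $\kappa=0$, if all $c_j\ne0$, we obtain the index theorem for the crossings of zero:

$$\boxed{\,I=N-\frac12\sum_{j=1}^M{\rm sgn}\,c_j\,} \tag{13}$$

For $M=0$ this is the rule of Ref. [7].

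Equation (11) also gives the fractional invariant an exact spectral meaning. For $\kappa>\max|c_j|$ and large $L$,

$$N=\tfrac12\,[\,I(\kappa/L,L)+I(-\kappa/L,L)\,]. \tag{14}$$

This holds even when some $c_j$ vanish. A similar averaging produces half-integer Witten indices [15].

As an application, take $\mathbf A=0$ and

$$\Delta=\Delta_0e^{iN\phi}\cos\ell(\theta-\alpha\phi)+o(1/r),$$

with $N\neq0$, with $N\pm\ell\alpha$ integer, and with no nodal ray parallel to the trajectory. Then $M=2\ell|\alpha|$ and $c_j=(Nv/2)\cos^2\vartheta_j$, so

$$I=N-\tfrac12M\,{\rm sgn}\,N . \tag{15}$$

The two chiral components of this gap have winding numbers $N\pm\ell\alpha$. Equation (15) selects the one of smaller modulus. For $\ell=1$ it gives:

| $N$ | $\alpha$ | half-crossings $M$ | net crossings $I$ |
|---|---|---|---|
| 1/2 | 1/2 | 1 | 0 |
| 1/2 | 3/2 | 3 | −1 |
| 1 | 0 | 0 | 1 |
| 1 | 1 | 2 | 0 |

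The first row is the vortex of Ref. [1]. There $\cos\vartheta_1=\sin\theta$, and its estimate becomes

$$E\simeq\frac{q^2\sin^2\theta}{4mQ}. \tag{16}$$

The second row is a 1/2 vortex with a true crossing opposite to its winding. The last row is an integer vortex with two half-crossings and no net crossing.

Thus $N$ fixes only the parity of the number of half-crossings. Even the limiting texture $D$ does not fix $I$. Adding $D_1=-i\mu D'$ with large $\mu>0$ to the first row reverses $c_1$ and gives $I=1$, whereas no correction of order $o(1/r)$ can change $I$.

## 4. Beyond the quasiclassical approximation

The 1/2 vortex has no axial symmetry, so $Q$ is not a quantum number. We therefore turn to the density of states of the full two-dimensional operator

$$H=\tau_3\frac{(\mathbf p-\tau_3\mathbf A)^2-q^2}{2m}+\begin{pmatrix}0&\hat\Delta\\ \hat\Delta^\dagger&0\end{pmatrix},\qquad \hat\Delta=\tfrac12(\mathbf G\cdot\mathbf p+\mathbf p\cdot\mathbf G). \tag{17}$$

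Let $\mathbf G$ and $\mathbf A$ be bounded, with bounded first derivatives. At infinity let

$$\mathbf G=u\,e^{i\Phi(\phi)}\hat{\mathbf d},\qquad \hat{\mathbf d}=(\cos\gamma(\phi),\sin\gamma(\phi)),\qquad \mathbf A=\mathbf A_\infty,$$

up to remainders that are $o(1/r)$ together with their first derivatives. Here $\Phi$ and $\gamma$ are smooth, and $\mathbf A_\infty$ is smooth and homogeneous of degree $-1$. The constant $u>0$ is arbitrary. The vortex (6) has $\Phi=\gamma=\phi/2$.

The local gap nodes are at $\pm\mathbf k$. Define

$$\mathbf k=q\,\hat{\mathbf z}\times\hat{\mathbf d},\qquad B=q\,\nabla\cdot\hat{\mathbf d},\qquad \mathbf p_s=\tfrac12\nabla\Phi-\mathbf A_\infty,\qquad \varepsilon=\frac{\mathbf k\cdot\mathbf p_s}m . \tag{18}$$

Both $B$ and $\varepsilon$ are homogeneous of degree $-1$.

*For all continuous, compactly supported functions $h$ on the plane and $g$ on the line,*

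$$\boxed{\,\lim_{R\to\infty}\frac1R\,{\rm Tr}\,[h(\mathbf r/R)\,g(RH)]=\int\frac{d^2y}{2\pi}\,h(\mathbf y)\,|B(\mathbf y)|\,[\,g(\varepsilon(\mathbf y))+g(-\varepsilon(\mathbf y))\,]\,} \tag{19}$$

The trace is the local density of states integrated with the weights $h$ and $g$.

It is known that a moving gap node acts as a magnetic field and produces Landau levels [16,17], and that chiral symmetry protects the zeroth level [18]. Rigorous Landau-level asymptotics near a conical crossing in a weak field are given in Ref. [19]. Equation (19) resolves the zeroth level of the vortex on the scale $1/R$, far below the level spacing $R^{-1/2}$, and includes the core and the rays where $B=0$. The proof has three steps.

*Local limit.* Fix $\mathbf y\ne0$, and put $\lambda=R^{-1/2}$, $\mathbf r=R\mathbf y+\mathbf Y/\lambda$ and $\mathbf P=-i\nabla_Y$. For $\sigma=\pm$, define the unitary maps

$$(J_\sigma\psi)(\mathbf r)=\lambda\,e^{i\tau_3\Phi(\mathbf y)/2}\,e^{i\sigma\mathbf k(\mathbf y)\cdot\mathbf r}\,\psi(\mathbf Y).$$

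Let $J'_\sigma$ be the same map with $\Phi(\mathbf y+\lambda\mathbf Y)$ in place of $\Phi(\mathbf y)$, and with a smooth cutoff to the disc $|\mathbf Y|<|\mathbf y|/2\lambda$. Then $J'_\sigma\psi-J_\sigma\psi\to0$.

In this disc the gauge factor turns $H$ into

$$\tau_3\frac{p^2+p_s^2-q^2}{2m}+\frac u2\,\tau_1\{\hat{\mathbf d},\mathbf p\}+\frac{\{\mathbf p_s,\mathbf p\}}{2m},$$

up to terms with coefficients $o(\lambda^2)$. Substitute $\mathbf p=\sigma\mathbf k+\lambda\mathbf P$ and expand about $\mathbf y$. For Schwartz functions $\psi$ this gives, in norm,

$$RHJ'_\sigma\psi=J'_\sigma(\lambda^{-1}H_1+H_2+\sigma\varepsilon)\psi+o(1). \tag{20}$$

The operator $H_2$ has polynomial coefficients and contains only $\tau_1$ and $\tau_3$. With axis 1 along $\hat{\mathbf d}(\mathbf y)$ and axis 2 along $\mathbf k(\mathbf y)$,

$$H_1=\sigma v\tau_3\pi_2+u\tau_1\pi_1,\qquad \pi_1=P_1+\sigma q\,\mathbf Y\cdot\nabla\gamma(\mathbf y),\qquad \pi_2=P_2 .$$

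Since $[\pi_1,\pi_2]=i\sigma B$,

$$H_1^2=u^2\pi_1^2+v^2\pi_2^2+uvB\,\tau_2 .$$

For $B\ne0$ the kernel of $H_1$ is a lowest Landau level with $\tau_2=-{\rm sgn}B$. Its projector $\Pi_\sigma$ has density $|B|/2\pi$, and Schwartz functions are dense in it. For $B=0$ the kernel is trivial.

We claim that, for every $\psi$,

$$g(RH)J_\sigma\psi-g(\sigma\varepsilon)J_\sigma\Pi_\sigma\psi\to0. \tag{21}$$

It suffices to check this on a dense set. Vectors $\psi=H_1\varphi$ with $\varphi\in C_c^\infty$ are dense in the orthogonal complement of the kernel. For them, Eq. (20) gives $J_\sigma\psi=\lambda^{-1}HJ'_\sigma\varphi+o(1)$. Since $\|\lambda^{-1}Hg(RH)\|=O(\lambda)$, Eq. (21) follows.

Now let $\psi$ be a Schwartz function in the kernel. As $H_2$ anticommutes with $\tau_2$, the vector $H_2\psi$ is orthogonal to the kernel. For any $\delta>0$ we can therefore choose $\varphi\in C_c^\infty$ with $\|H_1\varphi+H_2\psi\|<\delta$. Then Eq. (20) gives

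$$\|(RH-\sigma\varepsilon)J'_\sigma(\psi+\lambda\varphi)\|\le\delta+o(1).$$

The spectral measure of $RH$ in $J_\sigma\psi$ thus concentrates at $\sigma\varepsilon$, which proves Eq. (21).

*Uniform bound.* Take a real $w(\mathbf Y)\in C_c^\infty$ with $\int w^2d^2Y=1$, and take $w_1\in C_c^\infty$ equal to 1 on its support. Let $\Lambda$ be the spectral projector of $H$ on $|E|\le\lambda$. Let $H_0$ be the operator (17) with $\mathbf A=0$ and with $\mathbf G$ frozen at $ue^{i\Phi(\mathbf y)}\hat{\mathbf d}(\mathbf y)$. Its energies $\pm E_0(\mathbf p)$ vanish only at $\pm\mathbf k$, where they are conical, and grow as $p^2$.

On the support of $w$, the coefficients of $H-H_0$, their first derivatives, and the $\mathbf r$-derivatives of $w$ are all $O(\lambda)$. Hence

$$(H_0+i\lambda)w=w(H+i\lambda)+\lambda(U_0+\mathbf p\cdot\mathbf U),$$

where the $U$'s are bounded matrix functions supported where $w$ is. All bounds are uniform for $\mathbf y$ in a compact set avoiding the origin. It follows that

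$$w\Lambda=\lambda(H_0+i\lambda)^{-1}\left[w\,(w_1\Lambda)\,\frac{(H+i\lambda)\Lambda}{\lambda}+(U_0+\mathbf p\cdot\mathbf U)(w_1\Lambda)\right]. \tag{22}$$

We use the Kato–Seiler–Simon inequality for the Schatten norm [20],

$$\|T(\mathbf p)U(\mathbf r)\|_4\le C\|T\|_{L^4}\|U\|_{L^4},$$

with $T=\lambda(1+p)(E_0^2+\lambda^2)^{-1/2}$. Here $\int T^4d^2p\le C\lambda^2$, while $\int|U|^4d^2r$ and $\int w^4d^2r$ are at most $C\lambda^{-2}$. Equation (22) gives $\|w\Lambda\|_4\le C$, and likewise $\|w_1\Lambda\|_4\le C$.

Let $\Xi$ project on the two discs $|\mathbf p\mp\mathbf k|<K\lambda$. Outside them, $\int T^4d^2p\le C\lambda^2(K^{-2}+\lambda^2)$. A second use of Eq. (22), with Hölder's inequality, gives the Hilbert–Schmidt bounds

$$\|w\Lambda\|_2\le C,\qquad \|(1-\Xi)w\Lambda\|_2\le C(K^{-2}+\lambda^2)^{1/4}. \tag{23}$$

*The trace.* By linearity we may take $g\ge0$. For large $R$ we have $g(RH)=g(RH)\Lambda$. By Eq. (23), replacing ${\rm Tr}[wg(RH)w]$ by ${\rm Tr}[\Xi wg(RH)w\Xi]$ makes an error that vanishes as $R\to\infty$ and then $K\to\infty$. The latter trace equals

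$$\sum_\sigma\|g^{1/2}(RH)\,J_\sigma\,w\,1_{|P|<K}\|_2^2 .$$

Since $w\,1_{|P|<K}$ is a fixed Hilbert–Schmidt operator, Eq. (21) applies to it. Letting $K\to\infty$ afterwards, we find

$${\rm Tr}[wg(RH)w]\to\sum_\sigma g(\sigma\varepsilon)\|\Pi_\sigma w\|_2^2=\frac{|B|}{2\pi}\,[g(\varepsilon)+g(-\varepsilon)].$$

We now average over the centre $\mathbf y$, using $R\int d^2y\,w^2(\lambda(\mathbf r-R\mathbf y))=1$. Dominated convergence, justified by Eq. (23), proves Eq. (19) when $h$ vanishes near the origin.

The same averaging of Eq. (23) shows that, for large $r_0$, a ring $r_0<r<2r_0$ holds at most $Cr_0$ states with $|E|\le r_0^{-1/2}$. The remaining core holds finitely many states with $|E|\le1$, by Eq. (22) with $\lambda=1$ and a cutoff covering the core. Summing over dyadic rings, the disc $r<\delta R$ contributes at most $C\delta+o(1)$ to the left side of Eq. (19). It contributes $O(\delta)$ to the right side. Letting $\delta\to0$ completes the proof.

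For $\Phi=N\phi$, $\gamma=\alpha\phi$ with $\alpha\ne1$, and $\mathbf A=0$, we have

$$B=\frac{q\alpha\cos[(1-\alpha)\phi]}{r},\qquad \varepsilon=\frac{qN\cos[(1-\alpha)\phi]}{2mr}.$$

Consider the states in the disc $r<R$ with $E_1<E<E_2$, where $E_1R>|N|v/2$ and both $E_iR$ are fixed as $R\to\infty$. By Eq. (19), their number is asymptotic to $\int_{E_1}^{E_2}\nu\,dE$, with

$$\nu(E)=\frac{|\alpha N|\,q^2}{4mE^2}. \tag{24}$$

For $N=\alpha=1/2$ this is $q^2/16mE^2$, independent of the gap amplitude and of the core. Integrating the branch (16) with the measure $d\theta\,dQ/2\pi$ gives the same value. The quasiclassical coefficient is therefore exact at every coupling.

## 5. Discussion

Each nodal ray supplies one half-crossing, and the sign of $c_j$ decides on which side of zero the branch stays. The true crossings are then given by Eq. (13). The fractional number $N$ is the mean of the spectral flows just above and just below the half-crossing branches.

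In the full quantum problem, the half-crossing branch is the Doppler-shifted zeroth Landau level of the texture. This makes precise the analogy with the fermion condensate [21] drawn in Ref. [1]. For the 1/2 vortex, the total weight of this level in a disc of radius $R$ is

$$\frac1\pi\int_{r<R}|B|\,d^2r=\frac{2qR}\pi ,$$

counting both signs of the energy. Without screening, these states form the $1/E^2$ peak (24), cut off at $E\sim v/R$. With complete screening, $\mathbf A_\infty=\nabla\Phi/2$ and $\varepsilon=0$. Equation (19) then places $(2q/\pi+o(1))R$ states in $|E|<K/R$ for every fixed $K>0$, so the band is flat on the scale $1/R$.

Two cases remain outside these results. If some $c_j=0$, as happens with complete screening and $D_1=0$, the crossings of zero depend on terms not retained in Eq. (8), although Section 2 settles them for the vortex (6). Also, the texture has been assumed smooth in angle, so vortices attached to a wall of fixed width, such as a grain boundary, are not covered.
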